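\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\del}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\red}{HF_{\mathrm{red}}}

\begin{document}

\title{Reduced Ozsv\'ath--Szab\'o homology and hypertaut foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lisca and Stipsicz proved that a rational homology sphere which is Seifert fibered over $S^2$ is an $L$--space exactly when it has no taut foliation. The same is now known for all irreducible graph manifolds with $b_1=0$. We extend this characterization to arbitrary first Betti number. For every irreducible graph manifold whose JSJ tori separate, the reduced Ozsv\'ath--Szab\'o homology is nonzero if and only if there is a cooriented foliation with no transverse invariant measure. We prove the same for torus bundles, for links of normal surface singularities, and for irreducible 3--manifolds with nonzero Thurston norm. For Seifert fibrations over any base we also extend the characterizations by transverse foliations and transverse contact structures.
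\end{abstract}

\maketitle

\section{Introduction}

The Ozsv\'ath--Szab\'o homology $HF^+(Y)$ of a closed, oriented 3--manifold is the sum of some infinite towers and a finite dimensional group $\red(Y)$. Here and below we sum over all spin$^c$ structures and use untwisted coefficients in $\Z/2\Z$. A rational homology sphere is an $L$--space precisely when $\red(Y)=0$. We call $Y$ a \emph{generalized $L$--space} if $\red(Y)=0$, whatever its first Betti number.

Lisca and Stipsicz \cite[Theorem~1.1]{LS} considered rational homology spheres which are Seifert fibered over $S^2$. They showed that being an $L$--space is equivalent to each of the following: having no taut foliation, having no transverse foliation, and having no positive transverse contact structure for one of the two orientations. Their theorem is the model case of the $L$--space conjecture \cite{BGW}. The characterization by taut foliations was extended to Seifert fibrations over $\R P^2$ in \cite{BGW} and to links of singularities by N\'emethi \cite{Ne}. For all graph manifolds it is due to Boyer--Clay \cite{BC}, Hanselman--Rasmussen--Rasmussen--Watson \cite{HRRW} and S.~Rasmussen \cite{Ra}. See \cite{Nie,LN,SZ} for recent hyperbolic families, and \cite{CM,MZ} for recent work on transverse structures.

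These characterizations concern rational homology spheres. When $b_1(Y)>0$ and $Y$ is irreducible, a taut foliation always exists \cite{G1}, while $\red(Y)$ may or may not vanish. So taut foliations no longer account for the reduced group. We show that a smaller class of foliations does. All our foliations are cooriented. Following Massoni \cite{Ma}, we call a foliation \emph{hypertaut} if it has no nonzero transverse invariant measure. On a rational homology sphere this is the same as being taut.

\begin{thm}\label{t:main}
Let $Y$ be a closed, oriented, irreducible 3--manifold of one of the following types:
\begin{enumerate}
\item[(a)] a graph manifold all of whose JSJ tori separate;
\item[(b)] a torus bundle, or the link of a normal surface singularity;
\item[(c)] a manifold whose Thurston norm is not identically zero.
\end{enumerate}
Then these conditions are equivalent:
\begin{enumerate}
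\item $Y$ is a generalized $L$--space;
\item no exact 2--form on $Y$ is positive on both a positive and a negative contact structure;
\item $Y$ has no hypertaut foliation.
\end{enumerate}
\end{thm}

In (a) the Seifert pieces may have bases of any genus, orientable or not. The case $b_1(Y)=0$ of (a) is the theorem of \cite{BC,HRRW,Ra}, which we use in the proof. In case (c) it is known that $\red(Y)\neq0$ \cite{OSgen}, and our contribution is the foliation.

For Seifert fibrations we can keep all four conditions of Lisca and Stipsicz, with no assumption on the base or on the homology.

\begin{thm}\label{t:seifert}
Let $M$ be a closed, oriented Seifert fibered 3--manifold which is neither Euclidean nor $S^1\times S^2$. Then these conditions are equivalent:
\begin{enumerate}
\item $M$ is a generalized $L$--space;
\item one of $M$, $-M$ has no cooriented positive contact structure transverse to the fibers;
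\item $M$ has no foliation transverse to the fibers;
\item $M$ has no hypertaut foliation.
\end{enumerate}
The excluded manifolds satisfy {\rm(1)} and {\rm(4)}.
\end{thm}

Some exclusion is needed, because $T^3$ and $S^1\times S^2$ have transverse foliations.

The proof gives a numerical criterion. Write $M(g;e_0;r_1,\dots,r_k)$, with $e_0\in\Z$ and $r_i\in(0,1)\cap\Q$, for a Seifert manifold over the orientable surface of genus $g$, normalized as in \cite{LM,LS}. Put $e=e_0+\sum r_i$. If $g\geq1$ and $M\neq T^3$, then $M$ is a generalized $L$--space if and only if
\begin{equation}\label{e:crit}
e_0\geq 2g-1\qquad\text{or}\qquad e_0\leq 1-2g-k.
\end{equation}
Every Seifert manifold with nonorientable base is a generalized $L$--space. The Floer homology of Seifert manifolds with orientable base was studied in \cite{OSrat}, and that of circle bundles over nonorientable surfaces in \cite{LRS}. We do not use those computations.

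The Floer theoretic input is a gluing theorem. Let $B$ be the product of a once punctured torus and a circle. For $k\geq1$ let $C_k$ be the orientable circle bundle over the once punctured connected sum of $k$ projective planes. We call these manifolds \emph{blocks}. On the boundary of a block let $h$ be the fiber and $\sigma$ the boundary of a section. The class $\sigma+\alpha h$ has slope $\alpha$, and $h$ has slope $\infty$. Put
\[
I(B)=[-1,1],\qquad I(C_k)=\{\infty\}.
\]
For a compact oriented $N$ with torus boundary, let $N(\alpha)$ be the Dehn filling of slope $\alpha$. Let $\la_N$ be the \emph{longitude}, that is, the slope which dies in $H_1(N;\Q)$. Thus $\la_B=0$ and $\la_{C_k}=\infty$.

\begin{thm}\label{t:glue}
Let a compact oriented 3--manifold $N$ with torus boundary be glued to a block $A$. Suppose that $J$ is an open arc of slopes with $I(A)\subset J$ and $\la_N\notin J$, and that $N(\alpha)$ is a generalized $L$--space for every rational $\alpha\in J$. Then $A\cup N$ is a generalized $L$--space.
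\end{thm}

The $L$--space gluing theorem of \cite{HRW} detects minimal rank of $\widehat{HF}$ for rational homology spheres, and does not apply here. We use the exact triangle instead. As in \cite[Section~3]{LS}, the key step shows that one map of a triangle vanishes by factoring a larger cobordism in two ways.

One would like Theorem~\ref{t:main} for every irreducible 3--manifold, a statement which contains the foliation part of the $L$--space conjecture. We do not prove this. The manifolds not covered have zero Thurston norm, and have a hyperbolic piece or a nonseparating JSJ torus.

Section~\ref{s:prelim} states the results we quote. Theorem~\ref{t:glue} is proved in Section~\ref{s:glue}, and Section~\ref{s:fol} contains two constructions of hypertaut foliations. Theorems~\ref{t:seifert} and~\ref{t:main} are proved in Sections~\ref{s:seifert} and~\ref{s:main}.

\section{Preliminaries}\label{s:prelim}

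\subsection*{Ozsv\'ath--Szab\'o homologies}

The first four facts below come from \cite{OSprop,OSabs,OSfour}.

\smallskip\noindent
{\bf(H1)} $Y$ is a generalized $L$--space if and only if $HF^\infty(Y)\to HF^+(Y)$ is onto. This holds if and only if $HF^+(Y)$ is \emph{divisible}, meaning that $U$ acts surjectively. Quotients and extensions of divisible modules are divisible.

\smallskip\noindent
{\bf(H2)} Generalized $L$--spaces are closed under orientation reversal and connected sum. They include $S^1\times S^2$, $T^3$ and all spherical manifolds.

\smallskip\noindent
{\bf(H3)} A cobordism $W$ induces a $U$--equivariant map on $HF^+$, by summing over its spin$^c$ structures, and these maps respect composition. If $b_2^+(W)>0$, every spin$^c$ structure induces zero on $HF^\infty$. So the map on $HF^+$ vanishes if $b_2^+(W)>0$ and the incoming end is a generalized $L$--space.

\smallskip\noindent
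{\bf(H4)} For a framed knot in $Y$, let $Y_0$ and $Y_1$ be the surgeries with coefficients $0$ and $1$ relative to the framing. The 2--handle cobordisms induce an exact triangle
\[
\cdots\to HF^+(Y_1)\to HF^+(Y)\to HF^+(Y_0)\to HF^+(Y_1)\to\cdots.
\]
Suppose the knot is rationally null-homologous, with self-linking number $\ell\in\Q$ for the given framing. Then $Y\to Y_0$ has $b_2^+>0$ if $\ell>0$, and $Y_1\to Y$ has $b_2^+>0$ if $\ell<-1$.

\smallskip\noindent
{\bf(H5)} (Lidman \cite{Li}.) For a torsion spin$^c$ structure $\mathbf t$, the rank of $HF^\infty(Y,\mathbf t)$ over $(\Z/2\Z)[U,U^{-1}]$ depends only on $H^1(Y;\Z)$ with its triple cup product.

\smallskip
We write $\rho$ for the number of towers in a module. It is additive in short exact sequences, and $\rho(HF^+(Y))$ is the sum of the ranks in (H5).

\subsection*{Foliations}

Our constructions produce topological foliations. By \cite{Ca} they can be isotoped to have smooth leaves and a continuous tangent plane field. A transverse invariant measure defines a class in $H^1(Y;\R)$, whose value on a positively oriented closed transversal is the measure of that transversal. So a foliation is hypertaut if every leaf meets a rationally null-homologous closed transversal.

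The next statement combines known results.

\begin{prop}\label{p:easy}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ of Theorem~\ref{t:main} hold for every closed, oriented 3--manifold.
\end{prop}

\begin{proof}
A hypertaut foliation has no foliation cycles, so some exact 2--form is positive on its leaves \cite{Su}. The foliation is a $C^0$--limit of both positive and negative contact structures \cite{ET,Bo,KR}. This gives $(2)\Rightarrow(3)$.

Now let $\Omega$ be exact and positive on contact structures $\xi_\pm$ of opposite signs. Choose a 1--form $\eta$ with $\eta\wedge\Omega>0$. For small $\varepsilon>0$, the form $\omega=\Omega+\varepsilon\,d(t\eta)$ makes $[-1,1]\times Y$ a weak semi-filling with disconnected boundary. By \cite[Theorem~4.2]{OSgen}, the reduced homology of $Y$ with coefficients twisted by $[\omega]$ is then nonzero. The proof factors an invariant equal to $\pm1$ through this group, so it applies modulo $2$. As $[\omega]=0$, the twisting is trivial and $\red(Y)\neq0$.
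\end{proof}

A foliation of a torus without Reeb annuli is the suspension of a circle homeomorphism, and we call it a \emph{suspension}. It has a well-defined slope, and it has a closed leaf if that slope is rational. It can be made transverse to a circle fibration of any other slope.

A leaf $L$ can be \emph{thickened}: we replace it by a foliated bundle $L\times[0,1]$ with any prescribed holonomy $\pi_1(L)\to\mathrm{Homeo}_+[0,1]$; see \cite{G3}.

\begin{thm}[Eisenbud--Hirsch--Neumann \cite{EHN}]\label{t:ehn}
{\rm(i)} In the group of homeomorphisms of $\R$ commuting with $x\mapsto x+1$, an element $f$ is a commutator if $\min(f(x)-x)<1$ and $\max(f(x)-x)>-1$.

{\rm(ii)} If $g\geq1$ and \eqref{e:crit} fails, then $M(g;e_0;r_1,\dots,r_k)$ has a foliation transverse to the fibers.
\end{thm}

\subsection*{$L$--space slopes}

Let $N$ be a rational homology solid torus. Let $\D(N)\subset\R\cup\{\infty\}$ be the closure of the set of rational slopes $\alpha$ for which $N(\alpha)$ is not an $L$--space. By \cite{RR}, it is a rational point, a closed arc with rational endpoints, or the whole circle.

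\begin{thm}[Hanselman--Rasmussen--Watson \cite{HRW}]\label{t:hrw}
If $N_1$ and $N_2$ are rational homology solid tori with incompressible boundary, then $N_1\cup N_2$ is an $L$--space if and only if $\D(N_1)\cap\D(N_2)=\emptyset$.
\end{thm}

\begin{thm}[\cite{BC,HRRW}]\label{t:bc}
Let $W$ be an irreducible graph manifold with $b_1(W)=0$ which is not an $L$--space. Then $W$ has a taut foliation which is transverse to the JSJ tori and induces a suspension on each of them. If a Seifert piece $G$ has connected boundary, the slope induced on $\del G$ lies in $\D(G)$.
\end{thm}

Here \cite{HRRW} supplies compatible slopes on the JSJ tori, and the foliation is the one built from them in \cite[Theorems~8.1 and~9.5]{BC}.

\section{The proof of Theorem~\ref{t:glue}}\label{s:glue}

We begin with three consequences of the exact triangle. None of them restricts the first Betti number.

\begin{lem}\label{l:farey}
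Let $\alpha,\beta$ be slopes on $\del E$ at distance one, bounding a closed arc $K$ with $\la_E\notin K$. If $E(\alpha)$ and $E(\beta)$ are generalized $L$--spaces, then so is $E(\gamma)$ for every rational $\gamma\in K$.
\end{lem}

\begin{proof}
By iteration it is enough to treat the slope $\gamma\in K$ at distance one from $\alpha$ and $\beta$. After possibly exchanging $\alpha$ and $\beta$, the triple $E(\alpha),E(\beta),E(\gamma)$ is the triple $Y,Y_0,Y_1$ of (H4). The condition $\la_E\notin K$ says that $\ell>0$. By (H3) the map $HF^+(Y)\to HF^+(Y_0)$ vanishes. So $HF^+(Y_1)$ is an extension of divisible modules.
\end{proof}

\begin{lem}\label{l:zero}
Suppose that the longitude $\la$ of $E$ bounds a once punctured torus $F\subset E$, and that some nonseparating curve on $F$ is rationally null-homologous in $E(\la)$. Let $\alpha,\beta,\la$ be pairwise at distance one. If $E(\alpha)$ and $E(\beta)$ are generalized $L$--spaces, then so is $E(\la)$.
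\end{lem}

\begin{proof}
We have $H_1(E(\alpha))\cong H_1(E(\beta))$ and $H_1(E(\la))\cong H_1(E(\alpha))\oplus\Z$. So the three fillings have the same number of torsion spin$^c$ structures. The classes in $H^1(E(\alpha))$ and $H^1(E(\beta))$ are dual to closed surfaces in $E$, so their triple products agree in all three fillings.

The remaining generator of $H^1(E(\la))$ is dual to the capped off torus $\widehat F$. The restriction $H^1(E(\la))\to H^1(\widehat F)$ has rank at most one, so all triple products involving this generator vanish. Hence $E(\la)$ has the triple cup product of $E(\alpha)\,\#\,S^1\times S^2$. By (H5),
\[
\rho(HF^+(E(\la)))=\rho(HF^+(E(\alpha)))+\rho(HF^+(E(\beta))).
\]
Let $f$ be the map of the exact triangle between the last two groups. By exactness, the right side exceeds the left by $2\rho(\operatorname{im}f)$. So $\operatorname{im}f$ is divisible and has no towers, which means that $f=0$. Again $HF^+(E(\la))$ is an extension of divisible modules.
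\end{proof}

\begin{lem}\label{l:twist}
Let $Y=M_1\cup_T M_2$ be a union along a torus, and use any basis of $H_1(T)$ to identify slopes with $\R\cup\{\infty\}$. Let $I_1,I_2\subset\R$ be disjoint compact intervals or points, with $I_1$ to the left of $I_2$. Suppose that $\la_{M_i}\in I_i$, and that $M_i(\alpha)$ is a generalized $L$--space for every rational slope $\alpha\notin I_i$. Let $Y'$ be obtained by regluing with the Dehn twist which adds $1$ to the slopes of $M_2$. If $Y'$ is a generalized $L$--space, then so is $Y$.
\end{lem}

\begin{proof}
Consider a curve $c$ on the torus in a union $P\cup Q$ with $\la_P\neq\la_Q$, framed by the torus. Surgery on $c$ gives $P(c)\,\#\,Q(c)$. Writing $c$ as a rational combination of the longitudes, we see that its self-linking number is
\begin{equation}\label{e:lk}
\ell=\pm\frac{(\la_P\cdot c)(\la_Q\cdot c)}{\la_P\cdot\la_Q},
\end{equation}
where the sign depends only on the orientations.

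Let $\gamma$ be the curve of slope $\infty$ and put $x_i=\la_{M_i}$. By (H2) we may orient $Y$ so that $\gamma$ has self-linking number $\ell=1/(x_2-x_1)>0$. After $+1$ surgery on $\gamma$, a parallel copy has self-linking number $\ell/(1+\ell)=1/(x_2+1-x_1)$. So this surgery gives $Y'$. With $V_\gamma=M_1(\gamma)\,\#\,M_2(\gamma)$, we get an exact sequence
\[
HF^+(Y')\longrightarrow HF^+(Y)\stackrel{f}{\longrightarrow}HF^+(V_\gamma).
\]
It suffices to prove that $f=0$.

Choose a curve $\alpha$ whose slope $a=p/q$, in lowest terms, lies in the middle third of the gap between $I_1$ and $I_2$. Take $q$ so large that $a\pm q^{-2}$ also lie in the gap and $q^2(a-x_2)<-1$. Place $\alpha$ on a parallel copy of $T$ inside $M_2$, and attach 2--handles along $\gamma$ and $\alpha$ with their torus framings. This gives a cobordism from $Y$ to
\[
Z=M_1(\gamma)\,\#\,\Lambda\,\#\,M_2(\alpha),
\]
where $\Lambda$ is a lens space. With $V_\alpha=M_1(\alpha)\,\#\,M_2(\alpha)$, the cobordism factors in two ways:
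\[
Y\to V_\alpha\to Z,\qquad Y\to V_\gamma\to Z.
\]

The handle of $V_\alpha\to Z$ is attached along $\gamma\subset M_1(\alpha)$. By \eqref{e:lk} its self-linking number is $1/(a-x_1)>0$. Since $V_\alpha$ is a generalized $L$--space, the map $HF^+(Y)\to HF^+(Z)$ is zero.

The handle of $V_\gamma\to Z$ is attached along $\alpha\subset M_2(\gamma)$, with self-linking number $q^2(a-x_2)<-1$. The third manifold in its triangle is $V'=M_1(\gamma)\,\#\,M_2(\gamma')$, where $\gamma'=\gamma\pm q\alpha$ has slope $a\pm q^{-2}$. So $V'$ is a generalized $L$--space, and $HF^+(V')\to HF^+(V_\gamma)$ vanishes by (H3) and (H4). Therefore $HF^+(V_\gamma)\to HF^+(Z)$ is injective. Its composition with $f$ is zero, so $f=0$.
\end{proof}

We use Lemma~\ref{l:twist} as follows. Suppose that $I_1$ and $I_2$ are disjoint closed arcs of slopes with the stated properties, and that $\gamma$ is a rational slope outside both. Repeated twisting along $\gamma$ moves $I_2$, without crossing $I_1$, into an arbitrarily small one-sided neighborhood of $\gamma$. If the reglued manifold is a generalized $L$--space, then so is the original one.

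Now let $R$ be the exterior of the right-handed trefoil, with its usual slopes. We identify $\del R$ with $\del B$ so that slopes correspond.

\begin{lem}\label{l:B}
{\rm(i)} If $\la_N\neq0$, and $N(0)$ and $R\cup N$ are generalized $L$--spaces, then so is $B\cup N$.

{\rm(ii)} $B(\alpha)$ is a generalized $L$--space for every rational slope $\alpha\notin(-1,1)$.
\end{lem}

\begin{proof}
(i) Do surgeries with coefficients $a,b$ on two components of the Borromean rings, and let $X_{a,b}$ be the exterior of the third component $K$. Its longitude is $0$. We have $X_{0,0}=B$, with the meridian of $K$ as fiber, and $X_{\epsilon,\epsilon}=R$ for a suitable sign $\epsilon$.

Put $Y_{a,b}=X_{a,b}\cup N$. Then $Y_{\infty,\epsilon}=N(0)$ and $Y_{0,\infty}=N(0)\,\#\,S^1\times S^2$. Each surgered component bounds a once punctured torus in the link complement, obtained by tubing a disc along $K$. This surface contains a meridian of $K$, which is rationally null-homologous in $Y_{a,b}$ because $\la_N\neq0$. Apply Lemma~\ref{l:zero} to $Y_{\infty,\epsilon}$ and $Y_{\epsilon,\epsilon}$ to obtain $Y_{0,\epsilon}$. Then apply it to $Y_{0,\infty}$ and $Y_{0,\epsilon}$ to obtain $Y_{0,0}$.

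(ii) Let $N$ be the solid torus with meridian of slope $1$. Then $N(0)=S^3$ and $R\cup N$ is the Poincar\'e sphere, so (i) covers $B(1)$. Also $B(\infty)=\#^2S^1\times S^2$. Lemma~\ref{l:farey} gives all slopes in $[1,\infty]$, and a reflection of $B$ gives the others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:glue}]
Let $I$ be the complement of $J$. It contains $\la_N$ and is disjoint from $I(A)$.

\emph{The case $A=B$.} By Lemma~\ref{l:B}(ii), Lemma~\ref{l:twist} applies with $M_1=B$, $M_2=N$, $I_1=[-1,1]$ and $I_2=I$. Choose a rational $\gamma\in(1,2)$ with $[1,\gamma]\subset J$. Twist along $\gamma$ until $I\subset(\gamma,2)$, and then twist four times along $\infty$. Thus we may assume that $I\subset(5,6)$. By Lemma~\ref{l:B}(i) it is enough to treat $R\cup N$.

The manifold $R$ is Seifert fibered over a disc, with invariants $\frac12,-\frac13$ and fiber slope $6$. Let $E$ be the exterior in $R\cup N$ of the singular fiber of order two. Replacing the invariant $\frac12$ by $t$ gives a filling $E(t)$. It turns $R$ into a manifold with longitude
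\[
6-\frac1{t-1/3}.
\]
For $t=0,1$ this manifold is a solid torus, so $E(0)=N(9)$ and $E(1)=N(9/2)$. As $t$ runs over $[0,1]$, the longitude runs over the complement of $(9/2,9)$, so it never equals $\la_N$. Hence $\la_E\notin[0,1]$, and Lemma~\ref{l:farey} applies to $E(\frac12)=R\cup N$.

\emph{The case $A=C_1$.} Every filling $C_1(\alpha)$ with $\alpha\neq\infty$ is spherical or $\R P^3\#\R P^3$. So Lemma~\ref{l:twist} applies with $I_1=\{\infty\}$. Changing the section changes $\sigma$ by any even multiple of $h$, so we may assume that $0\in J$. After twisting along the slope $0$ we may assume that $I\subset(-2,2)$.

The block $C_1$ has a second Seifert fibration, over a disc, with invariants $\frac12,-\frac12$ and fiber $\sigma$. Let $x$ be the singular fiber with invariant $\frac12$. Replacing this invariant by $t$ gives a manifold with longitude $-1/(t-\frac12)$. For $t=0,1$ it is a solid torus with meridian $\sigma\pm2h$. For $t\in[0,1]$ the longitude stays outside $(-2,2)$. We conclude by Lemma~\ref{l:farey} as before.

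\emph{The case $A=C_k$, $k\geq2$.} We use induction on $k$. Take $C_1\subset C_k$ over one crosscap, and let $E$ be the exterior in $C_k\cup N$ of the curve $x\subset C_1$ above. This curve is a section over the core of the crosscap. Choose a two-sided simple closed curve in the base which meets that core once. The vertical torus over it meets $x$ once, and contains the fiber $h$, which is a torsion class. So $C_k\cup N=E(\la_E)$, and $E$ contains a surface as in Lemma~\ref{l:zero}.

The fillings $t=0,1$ replace $C_1$ by solid tori whose meridians are at distance one from $h$. So they have the form $C_{k-1}\cup N$, with the same fiber slope on $\del N$. They are generalized $L$--spaces by induction, and Lemma~\ref{l:zero} completes the proof.
\end{proof}

\section{Two constructions of hypertaut foliations}\label{s:fol}

The first construction removes the compact leaf from one of Gabai's foliations. The idea that compact leaves of genus at least two can be destroyed comes from Bonatti--Firmo \cite{BF} and Tsuboi \cite{Ts}.

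\begin{prop}\label{p:norm}
A closed, oriented, irreducible 3--manifold $Y$ with nonzero Thurston norm has a hypertaut foliation.
\end{prop}

\begin{proof}
Choose a connected, nonseparating, norm minimizing surface $S$ of genus at least two. Cutting along $S$ gives a taut sutured manifold $Y_S$ with boundary $S_-\cup S_+$. We first construct a foliation of $Y_S$, tangent to the boundary, with two properties:
\begin{itemize}
\item every leaf accumulates on $\del Y_S$;
\item the foliation is a product on collars of once punctured tori $P_\pm\subset S_\pm$.
\end{itemize}

The image of $H_2(Y_S,\del Y_S)$ in $H_1(S_-)\oplus H_1(S_+)$ is Lagrangian. So some class has nonzero boundary in both summands. By \cite[Lemma~0.7]{G2} it is represented by a surface $F$ which gives a taut decomposition, and which meets each of $S_\pm$ in parallel, coherently oriented, nonseparating curves. Discard the closed components of $F$.

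The decomposed sutured manifold is balanced. By \cite[Theorem~8.2]{Ju} it has a hierarchy along connected surfaces with nonempty boundary. Gabai's construction \cite[Theorem~4.2]{G1} turns this hierarchy into a finite depth foliation, transverse to the sutures and with no Reeb annuli on them. The construction starts from a product in which every leaf has boundary, and each step extends the leaves to leaves which have boundary or are noncompact. So there are no closed leaves. As the depth is finite, the closure of every leaf contains a compact leaf, and therefore meets the sutures.

Reglue along $F$. The boundary of $Y_S$ is now a staircase, made of pieces of leaves and one transverse annulus for each curve of $\del F$. As in \cite{G1}, attach infinitely many foliated interval bundles over the horizontal pieces, spiraling towards new boundary leaves $S_\pm$. The holonomy of these bundles can be concentrated near one closed curve dual to the curves of $\del F\cap S_\pm$. The collar of $S_\pm$ is then a product outside a once punctured torus. Since $S$ has genus at least two, both properties hold.

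Insert $S\times[0,1]$ with the product foliation to recover $Y$. For some $\delta>0$ the foliation is also a product on $P_-\times[-\delta,0]$ and $P_+\times[1,1+\delta]$. Choose nonseparating curves $c_1\subset P_-,c_2,\dots,c_n\subset P_+$, with $n\geq2$, such that consecutive curves are disjoint and have connected complement. Cover $[0,1]$ by open intervals $J_1,\dots,J_n\subset(-\delta,1+\delta)$ so that only consecutive ones have intersecting closures. Arrange that only $\overline J_1$ contains $0$ and only $\overline J_n$ contains $1$.

The annuli $c_i\times J_i$ are disjoint. Cut along each of them and reglue by $\mathrm{id}\times\phi_i$, where $\phi_i$ is a homeomorphism of $J_i$ which is close to the identity and has no fixed point.

Let $\mu$ be an invariant measure for the new foliation. Near any level $t\in J_i$, at most one other annulus is present. So there is a loop in the product region which crosses $c_i$ once and misses that annulus. Its holonomy near $t$ is $\phi_i$. Hence $\mu$ restricts to a finite $\phi_i$--invariant measure on a vertical segment beside $c_i\times J_i$, and such a measure is zero.

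Every leaf which meets $S\times[0,1]$ or one of the annuli meets one of these segments. Every other leaf is unchanged, and so accumulates on $S\times[0,1]$. The support of $\mu$ is closed and saturated, so it is empty.
\end{proof}

\begin{prop}\label{p:cycle}
Let $Y$ be the link of a normal surface singularity whose resolution graph $\Gamma$ contains a cycle. Then $Y$ has a hypertaut foliation.
\end{prop}

\begin{proof}
After blowing up, $\Gamma$ has no loops or multiple edges. Let $-e_v$ be the weights. Then $Y$ is a union of circle bundles $Y_v$ with oriented fibers $h_v$. For each edge $vw$, the classes $h_v,h_w$ form a basis for the homology of the torus $Y_v\cap Y_w$. The only relation among these classes in $H_1(Y_v)$ is $e_vh_v=\sum_{w\sim v}h_w$. By definiteness the $h_v$ are torsion in $H_1(Y)$, and there are numbers $\kappa_v>0$ with $e_v\kappa_v>\sum_{w\sim v}\kappa_w$.

We claim that there are numbers $s_{vw}>0$ with
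\[
s_{vw}s_{wv}=1,\qquad \sum_{w\sim v}s_{vw}=e_v.
\]
Choose a connected spanning subgraph with exactly one cycle $v_1,\dots,v_n$. On edges outside this subgraph put $s_{vw}=\kappa_w/\kappa_v$. Then work from the leaves towards the cycle. If $w$ is the next vertex after $v$, the equation at $v$ determines $s_{vw}$. By induction $s_{vw}>\kappa_w/\kappa_v$, and so $s_{wv}<\kappa_v/\kappa_w$.

On the cycle, write $\kappa_i=\kappa_{v_i}$ and $x_i=s_{v_iv_{i+1}}$. The remaining equations are $x_i=a_i-1/x_{i-1}$, with constants $a_i>(\kappa_{i-1}+\kappa_{i+1})/\kappa_i$. The map $x\mapsto a_i-1/x$ sends $[\kappa_i/\kappa_{i-1},\infty]$ into $[\kappa_{i+1}/\kappa_i,a_i]$. So the composition around the cycle has a fixed point, which proves the claim.

On $Y_v$ take a closed 1--form which is positive on the fibers and linear near the boundary, with periods $1$ on $h_v$ and $s_{vw}$ on $h_w$. The forms on adjacent pieces are positively proportional along the common torus, so their kernels define a foliation of $Y$. Every leaf meets a fiber, which is a rationally null-homologous closed transversal.
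\end{proof}

\section{The proof of Theorem~\ref{t:seifert}}\label{s:seifert}

\emph{Nonorientable base.} Write $M=C_k\cup N$, where $N$ is Seifert fibered over a disc. The longitude of $N$ is not the fiber, and $N(\infty)$ is a connected sum of lens spaces. For large $|\alpha|$, the manifold $N(\alpha)$ has $e_0\geq0$ for one of its orientations, so it is an $L$--space \cite[Section~2]{LS}. Theorem~\ref{t:glue} gives (1), and Proposition~\ref{p:easy} gives (4). A cooriented transverse plane field would orient the fibers, so (2) and (3) hold too.

\emph{Orientable base, $e\neq0$.} The pullback of an area form on the base is exact, and it is positive on suitably oriented transverse plane fields. So Proposition~\ref{p:easy} gives $(1)\Rightarrow(2)$ and $(1)\Rightarrow(4)$. Approximation of foliations by contact structures gives $(2)\Rightarrow(3)$. The fibers are rationally null-homologous, so a transverse foliation is hypertaut, which gives $(4)\Rightarrow(3)$.

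It remains to prove $(3)\Rightarrow(1)$. For $g=0$ this is \cite[Theorem~1.1]{LS}. Let $g\geq1$. By Theorem~\ref{t:ehn}(ii), condition \eqref{e:crit} holds. Since $e_0(-M)=-e_0(M)-k$, we may assume that $e_0\geq2g-1$.

Let $B_g$ be the product of a circle and a once punctured surface of genus $g$. We claim that $B_g(\alpha)$ is a generalized $L$--space for $|\alpha|\geq2g-1$ and for $\alpha=\infty$. The filling $B_g(\infty)$ is $\#^{2g}S^1\times S^2$, and the case $g=1$ is Lemma~\ref{l:B}(ii). Let $g\geq2$ and let $n\geq2g-1$ be an integer. Then $B_g(n)=B\cup B_{g-1}$. Up to sign, the gluing sends $[3-2g,2g-3]$ to $[n+3-2g,n+2g-3]$, which is disjoint from $[-1,1]$. So induction and Theorem~\ref{t:glue} cover $B_g(n)$. Lemma~\ref{l:farey} and reflection give the remaining slopes.

The claim proves (1) when $k=0$. For $k>0$, let $E$ be the exterior of the last singular fiber. Replacing $r_k$ by $0$ or $1$ gives generalized $L$--spaces, by induction on $k$. The Euler number stays positive as $r_k$ runs over $[0,1]$, so $\la_E\notin[0,1]$. Lemma~\ref{l:farey} gives (1).

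\emph{Orientable base, $e=0$.} If $M$ is not excluded, the base orbifold is hyperbolic. Then $M$ fibers over the circle, with fiber a horizontal surface of genus at least two. So (3) fails, and (2) fails by approximation. Condition (4) fails by Proposition~\ref{p:norm}, and (1) fails by Proposition~\ref{p:easy}.

\emph{The excluded manifolds.} It suffices to prove (1). By (H2) and the first case, only the Euclidean manifolds
\[
\pm M(0;-1;\tfrac13,\tfrac13,\tfrac13),\quad \pm M(0;-1;\tfrac12,\tfrac14,\tfrac14),\quad \pm M(0;-1;\tfrac12,\tfrac13,\tfrac16)
\]
remain. Each is a torus bundle with $b_1=1$. The last singular fiber, of order $d$ say, meets the torus fiber once. Replacing $\frac1d$ by $0$ or $\frac1{d-1}$ gives spherical manifolds, so Lemma~\ref{l:zero} applies.\qed

\section{The proof of Theorem~\ref{t:main}}\label{s:main}

We compare a graph manifold with rational homology spheres obtained by exchanging its blocks for the following \emph{test pieces}.

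The Seifert manifold over a disc with invariants $\frac13,-\frac13$ has $\D$ equal to its longitude \cite{BC}. Attach it so that the longitude has slope $0$ or $\infty$, and call it $G^0$ or $G^\infty$ accordingly. Twisting along the longitude gives infinitely many choices for its fiber slope.

The fillings of the exterior of the torus knot $T_{2,2n+1}$ which are not $L$--spaces have slopes in $(-\infty,2n-1)$. The endpoints of this arc are at distance one. Attach the exterior so that the arc becomes $(0,1)$ or $(-1,0)$, and call it $G^+$ or $G^-$ accordingly. Different values of $n\geq1$ give different longitudes and different fiber slopes.

Let $X$ be a compact oriented 3--manifold with boundary tori $T_1,\dots,T_m$, and let
\[
Y=X\cup A_1\cup\dots\cup A_m,
\]
where $A_i$ is a block attached along $T_i$. If $A_i=B$, fix test pieces $G^-,G^0,G^+$ for $T_i$. If $A_i=C_k$, fix a test piece $G^\infty$. A \emph{test closure} of $X$ is obtained by attaching one of the chosen pieces to each $T_i$. Note that $I(A_i)$ is the union of the sets $\D(G)$ over the test pieces for $T_i$.

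\begin{prop}\label{p:test}
If every test closure of $X$ is an $L$--space, then $Y$ is a generalized $L$--space.
\end{prop}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Connected summands of $L$--spaces are $L$--spaces, so by (H2) we may assume that $X$ is irreducible.

Suppose that $X$ is a solid torus, with meridian $\alpha$. If $A_1=B$, the hypothesis says that $\alpha\notin(-1,1)$, and Lemma~\ref{l:B}(ii) applies. If $A_1=C_k$, it says that $\alpha\neq\infty$, and Theorem~\ref{t:glue} applies.

Otherwise $\del X$ is incompressible. Let $N'$ be obtained by attaching test pieces to $T_1,\dots,T_{m-1}$. It is a rational homology solid torus with incompressible boundary. By Theorem~\ref{t:hrw}, $\D(N')$ is disjoint from $I(A_m)$. There are finitely many such $N'$, so some open arc $J\supset I(A_m)$ misses every $\D(N')$. For rational $\alpha\in J$, all test closures of the filling of $X$ along $\alpha\subset T_m$ are then $L$--spaces.

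Put $N=X\cup A_1\cup\dots\cup A_{m-1}$. By induction, $N(\alpha)$ is a generalized $L$--space for every rational $\alpha\in J$. The pieces $G^0$ and $G^\infty$ have the same longitudes as the blocks they replace. So if $N'$ uses only these pieces, the Mayer--Vietoris sequence gives $\la_N=\la_{N'}$, which is not in $J$. Now apply Theorem~\ref{t:glue}.
\end{proof}

The next proof matches foliations along a torus by thickening leaves. This technique is due to Gabai \cite{G3}, and is used in a similar way in \cite{LR,BC,BGH}.

\begin{prop}\label{p:tree}
Let $Y$ be an irreducible graph manifold which is not Seifert fibered, whose JSJ tori separate, and whose Thurston norm is zero. If $\red(Y)\neq0$, then $Y$ has a hypertaut foliation.
\end{prop}

\begin{proof}
Fix a Seifert fibration on each JSJ piece. From each piece with orientable base of genus $g$, remove $g$ fibered copies of $B$. From each piece with nonorientable base, remove one fibered $C_k$ containing all the crosscaps. Call the removed blocks $A_1,\dots,A_m$ and the remainder $X$. Then $X$ is a union, along a tree, of Seifert manifolds with planar bases. It is irreducible and has incompressible boundary.

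\emph{Step 1: the restriction $H^1(Y;\R)\to H^1(X;\R)$ is zero.} Since the norm vanishes, $H_2(Y)$ is generated by incompressible tori. Each of them is isotopic to a vertical torus in a JSJ piece. Its dual class vanishes on the JSJ tori. It also vanishes on the tori $T_i$, because these lie over separating curves of the bases. The homology of all these tori generates $H_1(X;\R)$.

\emph{Step 2: the choice of test pieces.} A class in $H^1(X;\Q)$ which vanishes on the longitudes of the blocks extends to $Y$, so it is zero. Hence these $m$ longitudes span $H_1(X;\Q)$. They form a basis, since $b_1(X)\geq m$.

A test closure is a rational homology sphere exactly when the longitudes of its test pieces form a basis. This is the nonvanishing of a polynomial in the longitudes of the pieces $G^\pm$ which are used, and the polynomial is nonzero at the origin. So we can choose the test pieces in such a way that every test closure is a rational homology sphere. We can also arrange that the fiber slope of each test piece differs from those of the adjacent Seifert piece. Then every test closure is an irreducible graph manifold in which the $T_i$ are JSJ tori.

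By Proposition~\ref{p:test}, some test closure $W$ is not an $L$--space. Let $\F$ be the foliation of $W$ given by Theorem~\ref{t:bc}. It induces on each $T_i$ a suspension with slope in $I(A_i)$.

\emph{Step 3: extension over the blocks.} We start with $\F|_X$ and attach the blocks one at a time. Before attaching $A_i$ we may thicken a leaf which meets $T_i$, in the manifold assembled so far. The foliations induced on all the $T_j$ remain suspensions with the same slopes. We also arrange that every leaf in $A_i$ meets $T_i$.

Suppose that $A_i=B$. Make the foliation of $T_i$ transverse to the fibers of $B$. Its holonomy along $\sigma$ is a homeomorphism $f$ of $\R$ which commutes with $x\mapsto x+1$ and has translation number in $[-1,1]$. If this number lies in $(-1,1)$, then $f$ is a commutator by Theorem~\ref{t:ehn}(i).

If the number is $\pm1$, take a closed leaf $l\subset T_i$, and let $L$ be the leaf containing it. The curve $l$ is a nontrivial element of the free group $\pi_1(L)$. Choose a faithful action of this group on $[0,\frac12]$, and its mirror image on $[\frac12,1]$. Thicken $L$ with this holonomy. Then $f(x)-x$ takes values on both sides of the translation number, so $f$ is again a commutator. In either case the foliation extends over $B$, transversely to the fibers.

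Suppose that $A_i=C_k$. Cut the base into a disc along $k$ disjoint arcs, one through each crosscap. The boundary circle crosses each arc twice in the same direction. So the vertical annuli over the arcs can be cooriented coherently along $\del C_k$. They cut $C_k$ into a solid torus with $2k$ longitudinal sutures. Foliate it as a product if $k=1$, and by a stack of saddles if $k>1$. We get a foliation of $C_k$ with an annulus leaf, in which every leaf meets the boundary. It induces a suspension of slope $\infty$ on $\del C_k$.

On the other side of $T_i$, choose a closed leaf $l\subset T_i$, contained in a leaf $L$. The closed leaves of a suspension are coherently oriented. So if $L$ were compact with $\del L\subset T_i$, its dual class would be nonzero on $T_i$ and would extend to $Y$. This contradicts Step~1. Hence $L$ contains a proper ray starting on $l$, or an arc from $l$ to another boundary torus. Thicken $L$, with holonomy concentrated along this ray or arc. Now $T_i$ is a union of two foliated annuli $a_1,a_2$, bounded by closed leaves. The holonomy on $a_1=l\times[0,1]$ can be chosen freely, and the choice does not affect $a_2$.

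In the same way, thicken the annulus leaf in $C_k$. This divides $\del C_k$ into annuli $b_1,b_2$, where the holonomy on $b_1$ can be chosen freely. We may keep a band of closed leaves in $b_2$. First choose $b_1$ to match $a_2$, and then choose $a_1$ to match $b_2$. The two boundary foliations are now homeomorphic. We can choose the coorientation on $C_k$, and we can twist along the band of closed leaves. So the homeomorphism can be taken in the isotopy class of the gluing map, and the foliation extends over $A_i$.

\emph{Step 4: the resulting foliation of $Y$ is hypertaut.} Let $\mu$ be an invariant measure. Each $T_i$ contains a closed transversal which meets all the leaves of its induced foliation. By Step~1 this transversal has measure zero. So the support of $\mu$ consists of leaves disjoint from all the $T_i$. These leaves lie in the interior of $X$ and outside the inserted interval bundles. Collapsing those bundles turns $\mu$ into an invariant measure for $\F$. Since $\F$ is taut and $W$ is a rational homology sphere, $\mu=0$.
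\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:easy}, it is enough to show that $Y$ is a generalized $L$--space or has a hypertaut foliation. Case (c) is Proposition~\ref{p:norm}. Case (a) then follows from Theorem~\ref{t:seifert} and Proposition~\ref{p:tree}. The link of a singularity falls under (a) if its resolution graph is a tree, and under Proposition~\ref{p:cycle} otherwise.

Finally, let $Y$ be a torus bundle whose monodromy has trace $\tau$. If $|\tau|\leq2$, then $Y$ is Seifert fibered. If $\tau>2$, the weak stable foliation of the suspension flow is cooriented. In the usual Sol coordinates, the exact form $d(e^t\,dy)$ is positive on its leaves, so it is hypertaut.

If $\tau<-2$, the monodromy is conjugate to the negative of a product $w$ of right-handed twists along one curve and left-handed twists along a dual curve, with both kinds occurring. Let $\iota$ be the half twist about the boundary of a once punctured torus. By \cite[Theorem~4.1]{Ba}, the genus one open books with monodromies $\iota w$ and $\iota^{-1}w$ are $L$--spaces. These two manifolds and $Y$ are fillings of one punctured torus bundle, along slopes pairwise at distance one. Since $b_1(Y)=1$, Lemma~\ref{l:zero} shows that $Y$ is a generalized $L$--space.
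\end{proof}

\end{document}
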